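\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\PI}{P_{\mathrm{I}}}
\newcommand{\PII}{P_{\mathrm{II}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{An obstruction to Shapiro--Shapiro theorems for flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Grassmannian, the flags osculating a rational normal curve make all
solutions of all Schubert problems real. We prove that no family of moderate
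complexity can play this role on the manifold of complete flags in $\CC^n$.
Given any polynomial family of triples of real flags, of degree $\delta$ in
$d$ parameters with $d\log(n\delta)\le cn$, we find one Schubert problem for
which the proportion of real solutions is at most $e^{-cn}$ throughout the
family. In particular, exponentially many triples of flags are needed to make
every Schubert problem fully real, if this can be done at all. The non-real
solutions come from an explicit pair of Schubert problems in dimension nine.
\end{abstract}

\section{Introduction}

\subsection{Real Schubert calculus on flag manifolds}

A Schubert problem is \emph{fully real} if, for some choice of real flags,
its solutions are distinct and all real. Vakil \cite{Vak} proved that this
holds for every Schubert problem on a Grassmannian, and that one choice of
flags serves for all problems at once. The Shapiro--Shapiro conjecture,
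proved by Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}, says where to find
such flags: any flags osculating a rational normal curve at distinct real
points will do. Levinson and Purbhoo \cite{LP} later gave a topological proof
of the reality statement, and Karp and Purbhoo \cite{KP} extended it to secant
flags in the case of divisors.

Much less is known on flag manifolds. Sottile \cite{Sot1} showed that problems
consisting of Schubert divisors are fully real. Vakil's argument applies to
complete flags in $\CC^n$ for $n\le5$, and he observed that a conjectural
extension of his geometric Littlewood--Richardson rule would cover all $n$.
Osculating flags, however, can give non-real solutions already for $n=4$.
Ruffo, Sivan, Soprunova and Sottile \cite{RSSS} studied this failure at length.
For conditions pulled back from Grassmannians, they proposed to repair it by
keeping the family of osculating flags, and letting the order of the points of
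osculation depend on the problem.

The general question of full reality is discussed in \cite{Sot2} and in the
introduction to \cite{LP}. The results above suggest a way to attack it: write
down a manageable family of flags, and show that each Schubert problem has only
real solutions at a suitable member. In this paper we show that no such family
exists.

\subsection{Families of flags}

It is enough to consider three conditions. A \defn{Schubert problem in
dimension $n$} is a triple $P$ of Schubert conditions on complete flags in
$\CC^n$, whose codimensions add up to $\binom n2$. Let $N(P)$ be its number of
solutions for generic flags. For a triple $\bF=(F^1,F^2,F^3)$ of real flags,
let $N_\RR(P,\bF)$ be the number of real points at which the three Schubert
varieties are smooth and meet transversely. Thus $P$ is fully real if
$N_\RR(P,\bF)=N(P)$ for some $\bF$.

A \defn{family of degree $\delta$ with $d$ parameters} is a triple of
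$n\times n$ matrices whose entries are real polynomials of degree at most
$\delta$ in $\theta\in\RR^d$. Whenever the three matrices are invertible,
their columns define a triple of flags, which we call a \defn{member} of the
family.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$
and $d,\delta\ge1$ satisfy $d\log(n\delta)\le cn$. For every family of degree
$\delta$ with $d$ parameters, there is a Schubert problem $P$ in dimension
$n$, with $N(P)>0$, such that
\[
   N_\RR(P,\bF)\le e^{-cn}N(P)\qquad\text{for every member $\bF$.}
\]
\end{theorem}

The order of the quantifiers matters here. The problem is chosen first, and
no adjustment of the parameters can then make more than an exponentially small
fraction of its solutions real. For large $n$ the theorem applies, for
instance, to the flags osculating any real polynomial curve of degree at most
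$e^{cn/4}$, with the points of osculation chosen freely. It also applies to
any family of polynomially bounded degree with $o(n/\log n)$ parameters.

Any $L$ triples of flags lie in a family of degree $L$ with one parameter, by
interpolation. This gives the following.

\begin{corollary}\label{cor:many}
Let $n\ge 2$, and let $\mathcal S$ be a set of triples of real flags in
$\RR^n$. Suppose that for every Schubert problem $P$ in dimension $n$ there is
$\bF\in\mathcal S$ with $N_\RR(P,\bF)=N(P)$. Then $\#\mathcal S>e^{cn}/n$.
\end{corollary}

On a Grassmannian one triple suffices, so Vakil's theorem in its uniform form
does not extend to flag manifolds. Choosing the flags at random does not help
either, whatever the distribution.

\begin{theorem}\label{thm:random}
For $n$ sufficiently large, and any Borel probability measure on triples of
real flags in $\RR^n$, there is a Schubert problem $P$ with $N(P)>0$ for which
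the expected value of $N_\RR(P,\bF)$ is at most $e^{-cn}N(P)$.
\end{theorem}

We do not decide whether each individual Schubert problem is fully real. That
question concerns the family of all flags, which has on the order of $n^2$
parameters. See Section~\ref{sec:conclusion}.

\subsection{Aspects of the construction}

There are three steps.
\begin{enumerate}
\item We exhibit two Schubert problems $\PI$ and $\PII$ in dimension nine. In
a certain limit, each has two solutions governed by an equation
$\xi^2=\text{constant}$. The two constants have opposite signs, so one of the
problems has non-real solutions.
\item We show that this limit cannot be avoided. Every general triple of real
flags of large dimension contains it, in the sense that the non-real solutions
lift to solutions of some Schubert problem for the large triple. This uses
Ramsey's theorem.
\item We cut $\RR^n$ into many blocks, and choose a Schubert problem for each
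block at random. A bound on the number of sign patterns of polynomials shows
that one choice works on the entire family.
\end{enumerate}

\subsection{An example}

Let $\gamma(t)=(1,t,\dots,t^{12})$ and $0<t_1<\dots<t_{13}$. Let $F^1$ be the
secant flag spanned by $\gamma(t_1),\gamma(t_2),\dots$, and let $F^2$ and $F^3$
osculate $\gamma$ at $\infty$ and $0$. Suppose that $t_{i+1}/t_i=2\cdot13!$
for $i\ne3$, and that $t_4/t_3$ is sufficiently large. The three flags are
supported on disjoint arcs of the curve, and the points are very widely
separated. On a Grassmannian, this is the kind of configuration for which one
expects only real solutions. Nevertheless, by Lemma~\ref{lem:key}, some
Schubert problem in dimension $13$ has a non-real solution for these flags.

\subsection{Outline}

Section~\ref{sec:prelim} describes two ways of lifting a Schubert problem to a
larger vector space. It also states Lemma~\ref{lem:key}, which is our source
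of non-real solutions. In Section~\ref{sec:proofs} we deduce
Theorems~\ref{thm:main} and~\ref{thm:random} from this lemma. The lemma is
proved in Section~\ref{sec:nine}, and Section~\ref{sec:conclusion} discusses
what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schubert varieties}

Let $F=(F_1\subset\dots\subset F_n)$ be a complete flag in $V$, and let
$w=w_1\cdots w_n$ be a permutation. We use the convention
\[
  X_w(F)=\bigl\{U \bigm| \dim(F_i\cap U_j)\ge\#\{k\le i\mid w_k\le j\}
  \text{ for all } i,j\bigr\}.
\]
The codimension of $X_w(F)$ is $|w|=\#\{i<j\mid w_i<w_j\}$. It suffices to
impose the \defn{essential} conditions \cite{Ful}, namely those with
$w_i\le j<w_{i+1}$ and $w^{-1}_j\le i<w^{-1}_{j+1}$.

A \defn{solution} of $P=(w^1,w^2,w^3)$ at $\bF$ is a complex flag in
$\bigcap_h X_{w^h}(F^h)$. Write $w_\circ=n\cdots21$. The \defn{trivial}
problem $(12\cdots n,w_\circ,w_\circ)$ has the single solution $F^1$.

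We call $\bF$ \defn{general} if the following three conditions hold.
\begin{enumerate}[(i)]
\item There is a basis $\varepsilon_1,\dots,\varepsilon_n$ with
$F^1_i=\spn{\varepsilon_1,\dots,\varepsilon_i}$ and
$F^2_i=\spn{\varepsilon_{n+1-i},\dots,\varepsilon_n}$.
\item Each $F^3_i$ is complementary to every coordinate subspace of dimension
$n-i$.
\item Every Schubert problem is transverse at $\bF$.
\end{enumerate}
By Kleiman's theorem \cite{Kl}, the general triples form a dense Zariski open
set.

\subsection{Lifting Schubert problems}

A subspace $S\subset V$ of dimension $s$ has a position
$I=\{i\mid S\cap F_i\ne S\cap F_{i-1}\}$ relative to $F$. Put
$|S|_F=\#\{i<j\mid i\in I,\ j\notin I\}$. We say that $S$ is \defn{balanced}
for $\bF$ if
\[
   |S|_{F^1}+|S|_{F^2}+|S|_{F^3}=s(n-s).
\]
For example, suppose that $S$ is a coordinate subspace for two opposite flags,
and meets every step of the third flag transversely. Then $S$ is balanced: the
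first two terms add up to $s(n-s)$, and the third is zero.

The triple $\bF$ induces triples of complete flags on $S$ and on $V/S$. The
following factorization is familiar from work on Horn's problem
\cite{Bel,Ric}.

\begin{lemma}\label{lem:split}
Let $S$ be balanced, and let $P'$ and $P''$ be Schubert problems in dimensions
$s$ and $n-s$. There is a Schubert problem $P$ in dimension $n$, depending
only on $P'$, $P''$ and the three positions of $S$, with the following
property. A flag $U$ with $U_s=S$ solves $P$ if and only if the flags that it
induces on $S$ and $V/S$ solve $P'$ and $P''$. If $S=F^1_s$, then every
solution of $P$ has $U_s=S$.
\end{lemma}

\begin{proof}
For each of the three flags $F$, let $w'$ and $w''$ be the corresponding
permutations. Form $w$ by writing the entries of $w'$ in the positions $I$,
and the entries of $w''$, increased by $s$, in the other positions. Then
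$|w|=|w'|+|w''|+|S|_F$, so the three codimensions add up to $\binom n2$.

Suppose that $U_s=S$. For $j\le s$ the rank conditions of $w$ are those of
$w'$. For $j\ge s$ they are those of $w''$, with $\dim(F_i\cap S)$ added to
both sides. If $S=F^1_s$, one of the conditions is
$\dim(F^1_s\cap U_s)\ge s$.
\end{proof}

Call a real triple \defn{defective} if some Schubert problem has a non-real
solution there. Taking $P'$ or $P''$ to be trivial, we see that $\bF$ is
defective whenever the triple induced on $S$ or on $V/S$ is defective, for
some real balanced subspace $S$.

\begin{lemma}\label{lem:secant}
Let $\bF$ be a real triple in dimension $3k$ satisfying (i) and (ii), and let
$v_i$ be the image of $\varepsilon_i$ in $V/F^3_{2k}$. For $h=1,2,3$, let
$\Phi^h$ be the flag in $V/F^3_{2k}$ spanned in order by
$v_{(h-1)k+1},\dots,v_{hk}$. If $(\Phi^1,\Phi^2,\Phi^3)$ is defective, then so
is $\bF$.
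\end{lemma}

\begin{proof}
Write $V=V_1\oplus V_2\oplus V_3$ for the three consecutive blocks of
coordinates. Each block maps isomorphically to $V/F^3_{2k}$. Let $U$ be a
non-real solution of $(w^1,w^2,w^3)$ at $(\Phi^1,\Phi^2,\Phi^3)$, and let
$U^{(h)}$ be its copy in $V_h$. Define a non-real flag in $V$ by
\[
  \widetilde U_{3(a-1)+h}=\bigoplus_{g\le h}U^{(g)}_a\ \oplus\
  \bigoplus_{g>h}U^{(g)}_{a-1}.
\]
Below, $w_\circ=k\cdots21$, arithmetic is performed entrywise, and $z$ lists
the integers in $[1,3k]$ that are not $1$ modulo $3$, in decreasing order. Put
\begin{gather*}
 \widetilde w^1=(3w^1-2,\ 3w^2-1,\ 3w^3),\qquad
 \widetilde w^2=(3w_\circ,\ 3w_\circ-1,\ 3w_\circ-2),\\
 \widetilde w^3=(z,\ 3w_\circ-2).
\end{gather*}
The flag $\widetilde U$ satisfies the conditions for $\widetilde w^1$ and
$\widetilde w^2$, since all the subspaces involved are direct sums over the
blocks. The essential conditions for $\widetilde w^3$ involve only $F^3_{2k}$.
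They hold because the image of $\widetilde U_j$ in $V/F^3_{2k}$ has dimension
$\lceil j/3\rceil$. The three codimensions are $\binom k2+3\binom{k+1}2$,
$3\binom k2$ and $2\binom k2$, and their sum is $\binom{3k}2$.
\end{proof}

\subsection{Stretched matrices}

For a matrix $x$ with positive entries, put
\[
   \rho(r,i)=\frac{x_{r,i}\,x_{r+1,i+1}}{x_{r+1,i}\,x_{r,i+1}}.
\]
These ratios are unchanged when rows or columns are rescaled. We say that $x$
is \defn{$D$-stretched} if $\rho(r,i)\ge D$ for all $r$ and $i$.

\begin{lemma}\label{lem:diagonal}
If $x$ is $D$-stretched and $D\ge2\cdot k!$, then every minor of order at most
$k$ lies between $\frac12$ and $\frac32$ times the product of its diagonal
entries.
\end{lemma}

\begin{proof}
Undoing an inversion multiplies a monomial of the determinant by at least $D$.
Hence every other monomial is at most $1/D$ times the diagonal one.
\end{proof}

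Put $D_0=2\cdot13!$. The next lemma is proved in Section~\ref{sec:nine}.

\begin{lemma}\label{lem:key}
There is a positive integer $K$ with the following property. Let $x$ be a real
$D_0$-stretched $13\times13$ matrix, let $M=\max\{\rho(r,i)\mid i\ge4\}$, and
suppose that
\[
    \rho(r,3)\ge M^K\qquad\text{for } r=1,\dots,12.
\]
Then the flag spanned by the columns of $x$, together with the two opposite
coordinate flags of $\RR^{13}$, is a defective triple.
\end{lemma}

\section{Forcing non-real solutions}\label{sec:proofs}

\subsection{Stretched subsequences}

The following lemma is a form of the theorem on pseudo-geometric subsequences
due to Bukh, Loh and Nivasch \cite{BLN}; see also P\'or \cite{Por}. We include
a short proof.

\begin{lemma}\label{lem:ramsey}
Fix $k$, $m$ and $D$. Every sufficiently long sequence of vectors in $\RR^k$,
any $k$ of which are independent, has a subsequence of length $m$ that forms
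the columns of a $D$-stretched matrix in a suitable basis.
\end{lemma}

\begin{proof}
By Ramsey's theorem we may assume that all determinants of $k$ vectors, taken
in order, are positive. Consider $k+2$ of the vectors and an index
$1\le r<k$. Let $a,b,c,d$ be those in positions $r,\dots,r+3$. Write $[ab]$
for the determinant of $a$, $b$ and the other $k-2$ vectors, taken in order,
and put
\[
   \rho_r(a,b,c,d)=\frac{[ac][bd]}{[ab][cd]}.
\]
Colour the $(k+2)$-tuple by the set of $r$ for which $\rho_r>2$, and pass to a
long monochromatic subsequence.

We claim that its colour contains every $r$. Take $k+3$ vectors, with
$a,b,c,d,e$ in positions $r,\dots,r+4$. Rescale so that
$[ae]=[be]=[ce]=[de]=1$. Then there are numbers $t_a<t_b<t_c<t_d$ with
$[ab]=t_b-t_a$, and so on. Hence
\[
 \frac1{\rho_r(a,b,c,d)}+\frac1{\rho_r(b,c,d,e)}
 <\frac{t_d-t_c}{t_d-t_b}+\frac{t_c-t_b}{t_d-t_b}=1 .
\]
One of the two ratios therefore exceeds $2$, which proves the claim.

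Let $l_1,\dots,l_{k-1}$ be the first $k-1$ vectors of the subsequence, and let
$l'_2,\dots,l'_k$ be the last $k-1$. The functionals
\[
   x_r(v)=\det(l_1,\dots,l_{r-1},v,l'_{r+1},\dots,l'_k),\qquad r=1,\dots,k,
\]
are coordinates on $\RR^k$. In these coordinates the remaining vectors form a
$2$-stretched matrix. Keeping every $j$th column makes it $2^j$-stretched.
\end{proof}

\subsection{Widening one gap}

A stretched matrix need not satisfy the last hypothesis of
Lemma~\ref{lem:key}. We arrange for it by projecting from some of the columns.

\begin{proposition}\label{prop:defective}
There is an $n_0$ such that every general triple of real flags in dimension
$n_0$ is defective.
\end{proposition}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:key}, and put
\[
  T=12(2K+1),\qquad k=60(T+1),\qquad m=200(T+1),\qquad D=18\cdot k!\,.
\]
Take $n_0$ large, and apply Lemma~\ref{lem:ramsey} to the images of
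$\varepsilon_1,\dots,\varepsilon_{n_0}$ in $V/F^3_{n_0-k}$. We obtain a
$D$-stretched $k\times m$ matrix $x$.

We will choose a set $S$ of $k-13$ columns, and $39$ other columns
\[
  l_1,\dots,l_{13},\quad z_1,\dots,z_{13},\quad l'_1,\dots,l'_{13},
\]
in this order. Restrict $\bF$ to the coordinate subspace of $V$ indexed by all
these columns, and then divide by the coordinate subspace indexed by $S$. Both
subspaces are balanced, and both operations preserve (i) and (ii). By
Lemmas~\ref{lem:split} and~\ref{lem:secant}, it suffices to show that the
three flags spanned by the $l_i$, the $z_i$ and the $l'_i$ in
$\RR^k/\spn S$ form a defective triple.

\emph{Choosing the columns.} For $1\le j\le2T+1$, let $\mu_j$ be the maximum
of $\rho(r,i)$ over the window
\[
   |r-30j|\le6,\qquad |i-100j|\le5,
\]
and let it be attained at $(r_j,i_j)$. Let $\mu=\mu_J$ be the least of these
maxima. Reversing the order of the rows and of the columns preserves the
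ratios, reverses the order of the windows, and interchanges the roles of $F^1$
and $F^2$. So we may assume that $J>T$.

Take $l_1,\dots,l_{13},z_1,z_2,z_3$ to be the first $16$ columns. Take
$z_4,\dots,z_{13},l'_1,\dots,l'_{13}$ to be columns $100J-4,\dots,100J+18$.
Put $e=30J-6$. Let $t_j\in\{1,\dots,12\}$ be congruent to $j$ modulo $12$.
Choose $e$ columns $s_1<\dots<s_e$ between $z_3$ and $z_4$, in such a way that
the function $\chi(i)=\#\{a\mid s_a\le i\}$ satisfies
\begin{equation}\label{eq:steer}
    t_j+\chi(i_j)=r_j\qquad\text{for } j=1,\dots,T.
\end{equation}
There is room to do this. The prescribed value $\chi(i_1)$ lies in $[12,35]$,
while $i_1\ge95$. Consecutive prescribed values differ by between $7$ and
$53$, while $i_{j+1}-i_j\ge90$. Finally $0<e-\chi(i_T)\le30(J-T)+12$, while
there are at least $100(J-T)-10$ columns between $i_T$ and $z_4$. Let $S$
consist of $s_1,\dots,s_e$ together with any $k-13-e$ columns after $l'_{13}$.

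\emph{Checking the hypotheses.} On $\RR^k/\spn S$ use the coordinates
\[
  x'_r(v)=\det(l_1,\dots,l_{r-1},\,v,\,l'_1,\dots,l'_{13-r},\,S),
  \qquad r=1,\dots,13 .
\]
The $l_i$ and the $l'_i$ span the two opposite coordinate flags. After
changing the signs of some coordinates and of some $z_i$, each entry
$x'_r(z_i)$ is a maximal minor of $x$. Its diagonal product is a factor
depending only on $r$, multiplied by
\[
 x_r(z_i)\prod_{a=1}^e x_{r+a}(s_a)\quad\text{if } i\le3,
 \qquad\quad
 x_{r+e}(z_i)\prod_{a=1}^e x_{r+a-1}(s_a)\quad\text{if } i\ge4 .
\]
By Lemma~\ref{lem:diagonal}, the ratios $\rho'$ of the matrix $(x'_r(z_i))$
agree, to within a factor of $9$, with the following quantities:
\[
 \rho(r,13+i)\ \ (i\le2),\qquad
 \prod_{b=16}^{100J-5}\rho\bigl(r+\chi(b),b\bigr)\ \ (i=3),\qquad
 \rho(r+e,100J-8+i)\ \ (i\ge4).
\]
In particular the new matrix is $D_0$-stretched. For $i\ge4$ the indices lie
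in the $J$th window, so $\rho'(r,i)\le9\mu\le\mu^2$. By \eqref{eq:steer}, the
product for $i=3$ contains the factor $\mu_j\ge\mu$ for each of the $2K+1$
indices $j\le T$ with $t_j=r$. Hence $\rho'(r,3)\ge\mu^{2K}$, and
Lemma~\ref{lem:key} applies.
\end{proof}

\subsection{Proofs of the main theorems}

Let $\mathcal P$ be the set of Schubert problems $P$ in dimension $n_0$ with
$N(P)>0$. Let $p=\#\mathcal P$, and let $N_0$ be the maximum of $N(P)$ over
$\mathcal P$. These are absolute constants. For $n\ge n_0$, put
$m=\lfloor n/n_0\rfloor$.

Call a triple $\bF$ in dimension $n$ \defn{good} if $F^2$ and $F^3$ are
opposite to $F^1$, and the triple $\bF_j$ induced on
$F^1_{jn_0}/F^1_{(j-1)n_0}$ is general for $j=1,\dots,m$. This is a Zariski
open condition. Direct sums of general triples show that it can be satisfied.

Given $P_1,\dots,P_m\in\mathcal P$, apply Lemma~\ref{lem:split} repeatedly
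along the flag $F^1$, using the trivial problem on $V/F^1_{mn_0}$. We obtain a
problem $P$ whose solution set, at every good triple, is the product of the
solution sets of the $P_j$ at the $\bF_j$. Thus $N(P)=\prod_jN(P_j)>0$. Say
that $j$ is a \defn{hit} if $P_j$ has a non-real solution at $\bF_j$. At a
good real triple,
\begin{equation}\label{eq:hits}
   N_\RR(P,\bF)\le(1-1/N_0)^{\#\text{hits}}\,N(P).
\end{equation}
Now choose $P_1,\dots,P_m$ independently and uniformly at random. For a fixed
good real triple, the hits occur independently. By
Proposition~\ref{prop:defective}, each has probability at least $1/p$.

A real transverse solution persists under small real perturbations of the
flags. Therefore $N_\RR(P,\bF)$ is lower semicontinuous in $\bF$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For a good real triple, \eqref{eq:hits} shows that the average of
$N_\RR(P,\bF)/N(P)$ over our random $P$ is at most $(1-1/pN_0)^m$. By
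semicontinuity, the same bound holds for every real triple. Integrate over
$\bF$, and take a problem $P$ for which the integral is no larger than its
average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $cn\ge\log2$, taking $c$ small ensures that $n\ge n_0$. Let $A(\theta)$
be the given triple of matrices, and let $A_0$ be a real triple of matrices
defining good flags. Consider the enlarged family
\[
    (A^1,A^2,A^3)=(1-t)A(\theta)+tA_0 .
\]
For each $\theta$, it gives a good triple for all but finitely many $t$. By
semicontinuity, it suffices to prove the required bound at the good members of
this enlarged family.

In the basis given by $A^1$, the flag $F^1$ is standard, and $F^h$ is spanned
by the columns of $\operatorname{adj}(A^1)A^h$. For $h=2,3$, Cramer's rule
gives a vector spanning $F^1_i\cap F^h_{n+1-i}$ whose coordinates are minors of
this matrix. These vectors span the induced flags. So each $\bF_j$ is
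represented by $n_0\times n_0$ matrices whose entries are polynomials in
$(\theta,t)$ of degree at most $n^2(\delta+1)$.

For each problem in $\mathcal P$, having a non-real solution is a fixed
semialgebraic condition on such matrices, by the Tarski--Seidenberg theorem.
There are therefore $O(n)$ polynomials in $(\theta,t)$, of degree
$O(n^2\delta)$, whose signs determine the hits for every choice of
$P_1,\dots,P_m$. Here the implied constants are absolute.

The bound of Warren, as extended by Pollack and Roy \cite{War,PR}, says that
$L$ polynomials of degree at most $\Delta$ in $v\ge2$ real variables take at
most $(50L\Delta)^v$ sign patterns in $\{-,0,+\}^L$. Thus there are at most
$\exp(Cd\log(n\delta))$ patterns in our case, for an absolute constant $C$.

Fix a pattern that occurs at a good member. By Hoeffding's inequality, the
probability of fewer than $m/2p$ hits is at most $\exp(-m/2p^2)$. We have
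$m\ge n/2n_0$. So if $Cc<1/(4n_0p^2)$, there is a choice of $P_1,\dots,P_m$
that has at least $m/2p$ hits at every good member. By \eqref{eq:hits}, the
theorem holds provided also that $c\le1/(4n_0pN_0)$.
\end{proof}

\section{Two Schubert problems in dimension nine}\label{sec:nine}

It remains to prove Lemma~\ref{lem:key}. The limit that we use was suggested
by the Fock--Goncharov coordinates on triples of flags \cite{FG}, with the
central triple ratio tending to zero. These coordinates are not needed in the
proof.

\subsection{The problems}\label{sec:problems}

Define
\begin{align*}
 \PI&=(963784512,\ \ 589263741,\ \ 478915263),\\
 \PII&=(963784152,\ \ 589263741,\ \ 748915263).
\end{align*}
The codimensions are $(9,12,15)$ and $(10,12,14)$, so both are Schubert
problems. Writing $(i,j;r)$ for $\dim(F_i\cap U_j)\ge r$, their essential
conditions are as follows.
\[
\begin{array}{c|l|l|l}
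 &\text{both problems}&\PI\text{ only}&\PII\text{ only}\\\hline
F^1&(3,3;1),\ (3,6;2),\ (4,7;3)&(6,4;2),\ (8,1;1)&(7,1;1),\ (7,4;3)\\\hline
F^2&(1,5;1),\ (2,8;2),\ (4,2;1),&&\\
   &(4,5;2),\ (6,3;2),\ (6,6;4)&&\\\hline
F^3&(2,7;2),\ (3,8;3),\ (5,1;1),&(1,4;1)&(2,4;1)\\
   &(5,4;2),\ (7,2;2),\ (7,5;4)&&
\end{array}
\]

Assume that $V'=F^2_6$ is complementary to both $F^1_3$ and $F^3_3$. Let
$\pi:V\to V'$ be the projection along $F^1_3$, so that
$\pi F^1_i=F^1_i\cap V'$ for $i\ge3$. Put $B=\pi F^3_3$ and $Z=F^2_3$, and
assume also that $V'=B\oplus Z$. We can then construct solutions by working in
the six-dimensional space $V'$.

\begin{lemma}\label{lem:build}
Let $\ell_3$ span $F^2_1$. Let $a,u\in V'$, $\varphi\in\pi F^3_2$ and $p\in B$
be such that $a,u,\varphi,p,\ell_3$ are independent, and
\begin{enumerate}[(a)]
\item $u\in F^2_4\cap F^3_7$;
\item $a+p\in F^3_5$ and $a\in F^3_7+F^2_1$;
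\item $a-u-\varphi\in F^1_6$;
\item $\pi F^1_4\subset\spn{a,u,\ell_3}+\pi F^3_2$;
\item $F^2_2\subset\spn{a,u,\varphi,p,\ell_3}$.
\end{enumerate}
If $\varphi\in\pi F^3_1$ and $a\in F^1_8$, then $\PI$ has a solution $U$ with
$U_2\cap V'=\spn u$. If $a\in F^1_7$, then the same is true of $\PII$.
\end{lemma}

\begin{proof}
For $y\in B$, let $\hat y\in F^3_3$ be its lift, and put
$y^\circ=y-\hat y\in F^1_3$. Let $U_1,\dots,U_6$ be spanned in order by
\[
   a+p^\circ,\quad u,\quad p^\circ,\quad\hat\varphi,\quad\ell_3,\quad
   \varphi^\circ,
\]
and let $U_7=U_6+F^3_2$ and $U_8=U_6+F^3_3$. The dimension increases by at
most one at each step, and $U_8=\spn{a,u,\varphi,p,\ell_3}\oplus F^3_3$ has
dimension $8$. Hence $U$ is a complete flag. In particular $p^\circ\neq0$, so
$U_2\cap V'=\spn u$.

For $F^1$, the first two conditions are witnessed by $p^\circ$ and
$\varphi^\circ$. The third follows from (d), whose right side is $\pi U_7$.
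The others follow from (c) and the hypothesis on $a$, since $\pi U_1=\spn a$,
$\pi U_4=\spn{a,u,\varphi}$ and $p^\circ\in U_4$.

For $F^2$, we have $u\in U_2$, $a\in U_3$, $\ell_3\in U_5$ and
$\varphi\in U_6$. Together with (a) and (e), this gives all six conditions.

For $F^3$, we have $\hat\varphi\in U_4$, $F^3_2\subset U_7$ and
$F^3_3\subset U_8$. By (b), $a+p^\circ=a+p-\hat p$ lies in $F^3_5$. Then
$U_2\subset F^3_7$ by (a), and $U_5\subset F^3_7+F^2_1$ by (b).
\end{proof}

\subsection{Solving the equations}

Let $\KK$ be a real closed field, and let $\calO\subset\KK$ be a convex
subring. It is a valuation ring, whose residue field is ordered. Let $\mm$ be
its maximal ideal. The ring $\calO[\sqrt{-1}]$ is a valuation ring of the
algebraically closed field $\KK(\sqrt{-1})$, so Hensel's lemma holds in it. We
write $\equiv$ for congruence modulo the maximal ideal, and ``real'' for
``defined over $\KK$''.

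Let $\bF$ be a real triple satisfying the assumptions of
Section~\ref{sec:problems}. Fix real bases $b_1,b_2,b_3$ of $B$ and
$\ell_1,\ell_2,\ell_3$ of $Z$, with
\[
   \ell_1\in F^3_7,\qquad F^2_2=\spn{\ell_2,\ell_3},\qquad F^2_1=\spn{\ell_3}.
\]
Coordinates and determinants refer to these bases. A vector or linear map is
\defn{integral} if its coordinates lie in $\calO$. We make the following
hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item There are vectors $b'_j=b_j+\sigma_j\iota_j$, with $\iota_j\in Z$
integral, such that $b'_1,b'_2\in F^3_5$ and $b'_3\in F^3_6\cap F^2_4$. The
scalars $\sigma_3$, $\sigma_2/\sigma_3$ and $\sigma_1/\sigma_2$ are non-zero
elements of $\mm$.
\item We have $\iota_2\equiv\iota_3$. The $\ell_2$-coordinate $\kappa$ of
$\iota_3$ is a unit, and so are $\det(\iota_1,\iota_2,\ell_1)$ and
$\det(\iota_1,\iota_2,\ell_3)$.
\item There is an integral projection $q:V'\to B$ with kernel $\pi F^1_6$. The
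line $\pi F^1_4$ is spanned by an integral vector $o$, whose $\ell_1$- and
$\ell_2$-coordinates $o_1$ and $o_2$ are units.
\item There are integral vectors $e,f,f'\in B$ with $q\pi F^1_7=\spn e$,
$\pi F^3_1=\spn f$ and $\pi F^3_2=\spn{f,f'}$. Put $g=q\ell_3$. Any three of
\[
   e,\ f,\ f',\ b_1,\ b_2,\ b_3,\ g,
\]
taken in this order, have a determinant that is a positive unit.
\item The plane $q\pi F^1_8$ is the kernel of an integral functional $\psi$ on
$B$, for which $\psi(f)$ and $\psi(b_3)$ are positive units.
\end{enumerate}

\begin{proposition}\label{prop:nine}
Under these hypotheses, $\PI$ or $\PII$ has a non-real solution.
\end{proposition}

\begin{proof}
Choose $s\in\KK(\sqrt{-1})$ with $s^2=\sigma_3$. Write $v_B$ and $v_Z$ for the
components of $v\in B\oplus Z$. We introduce six unknowns
$\xi,\tau,\alpha,\beta,\theta_1,\theta_2$, and put
\[
 u=b'_3+s\xi\ell_1,\qquad
 z=s\tau\ell_3+s^2(\alpha\ell_1+\beta\ell_2),\qquad
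 a=u+\varphi+z-qz.
\]
Here $\varphi$ depends on the problem. Let $\lambda$ be the functional on $B$
with kernel $\spn{f,f'}$ and $\lambda(b_3)=1$. We take
\[
 \varphi=-\frac{\psi(qu)}{\psi(f)}\,f\quad\text{for }\PI,
 \qquad\qquad
 \varphi=\frac{\lambda(qu)}{\lambda(e)}\,e-qu\quad\text{for }\PII .
\]
In both cases $\varphi\in\spn{f,f'}$ and $qa=qu+\varphi$. Thus (a), (c) and
the final hypothesis of Lemma~\ref{lem:build} hold identically. Since
$qu\equiv b_3$, the residues $\varphi_1,\varphi_2,\varphi_3$ of the
coordinates of $\varphi$ do not depend on the unknowns. By (H4),
$\varphi_2\ne0$. Finally, put
\[
  p=\frac{s\theta_1}{\sigma_1}b_1+\frac{s\theta_2}{\sigma_2}b_2-a_B,
  \qquad\text{so that}\qquad \frac{\sigma_1}s\,p\equiv\theta_1b_1 .
\]

\emph{The equations.} We first impose $a_Z/s=\theta_1\iota_1+\theta_2\iota_2$.
These three equations give $a+p\in\spn{b'_1,b'_2}\subset F^3_5$. They reduce to
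\begin{equation}\label{eq:one}
   \xi\ell_1+\tau\ell_3=\theta_1\iota_1+\theta_2\iota_2 .
\end{equation}
Let $\nu:B\to Z$ send $b_j$ to $\sigma_j\iota_j$. We next impose that the
$\ell_2$-coordinate of
\[
   a_Z-\nu a_B=s\xi\ell_1+z-\nu(\varphi-qz)
\]
is zero. This gives $a\in\spn{b'_1,b'_2,b'_3,\ell_1,\ell_3}$, and so completes
(b). After division by $s^2$, the equation reduces to
\begin{equation}\label{eq:two}
   \beta=\kappa\varphi_3 .
\end{equation}

For a functional $\chi$ on $B$ with $\chi(b_3)=1$, define
\[
  \Pi_\chi:V'\to Z/\spn{\ell_3},\qquad \Pi_\chi(v)=v_Z-\chi(v_B)\,u_Z .
\]
Its kernel is $\spn{u,\ell_3}+\ker\chi$. We have $u_Z=s\xi\ell_1+s^2\iota_3$.
So if $\chi$ is integral, then
\[
  s^{-2}\,\Pi_\chi(z-qz)\equiv
  \bigl(\alpha+\xi\tau\chi(g)\bigr)\ell_1+\beta\ell_2,
  \qquad \Pi_\chi(o)\equiv o_1\ell_1+o_2\ell_2 .
\]
We use this for $\chi=\lambda$, and for the functional $\chi=\eta$ with kernel
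$\spn{\varphi,p}$. Where $\theta_1$ is a unit, the coefficients of $\eta$ are
rational functions of the unknowns with unit denominator, and $\eta$ reduces
to $v\mapsto v_3-v_2\varphi_3/\varphi_2$. We impose that
$s^{-2}\Pi_\lambda(z-qz)$ is proportional to $\Pi_\lambda(o)$, and that
$s^{-2}\Pi_\eta(z-qz)$ is a multiple of $\ell_2$. These two equations reduce to
\begin{equation}\label{eq:three}
  \bigl(\alpha+\xi\tau\lambda(g)\bigr)o_2=\beta o_1,\qquad
  \alpha+\xi\tau\eta(g)=0 .
\end{equation}
If $\beta$ is a unit, then both images of $z-qz=a-u-\varphi$ are non-zero. The
first equation then gives (d). The second gives (e), and also the independence
of $a,u,\varphi,p,\ell_3$.

\emph{The reduced system.} We now work in the residue field. By (H2),
equation \eqref{eq:one} expresses $\tau$, $\theta_1$ and $\theta_2$ as
multiples of $\xi$, and the multiples for $\tau$ and $\theta_1$ are non-zero.
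Eliminating $\alpha$ and $\beta$ from \eqref{eq:two} and \eqref{eq:three}
leaves
\begin{equation}\label{eq:square}
   \bigl(\lambda(g)-\eta(g)\bigr)\,\xi^2=\gamma\,\varphi_3 ,
\end{equation}
where $\gamma$ is real, non-zero, and \emph{the same for both problems}.

We claim that $\lambda(g)-\eta(g)<0$ for both problems, while $\varphi_3<0$
for $\PI$ and $\varphi_3>0$ for $\PII$. By (H4), the coordinates of each of
$e$, $f$ and $g$ have signs $(+,-,+)$. Also
$\lambda(v)=\lambda_1v_1+\lambda_2v_2+v_3$ with $\lambda_1,\lambda_2>0$, and
$\lambda(e)>0$. Put $h=f$ for $\PI$ and $h=e$ for $\PII$, so that
$\varphi_1/\varphi_2=h_1/h_2$. Using $\lambda(\varphi)=0$, we find
\[
 \lambda(g)-\eta(g)=\lambda_1\Bigl(g_1-g_2\frac{h_1}{h_2}\Bigr)
 =\lambda_1\frac{\det(h,b_3,g)}{h_2}<0 .
\]
For $\PI$, the vector $\varphi$ is a negative multiple of $f$, so
$\varphi_3<0$. For $\PII$,
\[
  \varphi_3=\frac{e_3}{\lambda(e)}-1
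  =-\frac{e_2}{\lambda(e)}\Bigl(\lambda_1\frac{e_1}{e_2}+\lambda_2\Bigr).
\]
Now $\det(e,f,b_3)>0$ gives $e_1/e_2>f_1/f_2$, and $\lambda(f)=0$ gives
$\lambda_1f_1/f_2+\lambda_2=-f_3/f_2>0$. Hence $\varphi_3>0$, which proves the
claim.

\emph{Conclusion.} For each problem, \eqref{eq:square} has two simple non-zero
roots. The other five unknowns were eliminated by equations that are linear in
them with invertible coefficients. So each root gives a non-singular solution
of the reduced system, with $\beta\ne0$ and $\theta_1\neq0$. By Hensel's lemma
it lifts to a solution of our six equations. Lemma~\ref{lem:build} then gives
a solution $U$ of the Schubert problem, with
$U_2\cap V'=\spn{b'_3+s\xi\ell_1}$.

If $U$ is real, then $s\xi$ is real, so $\xi^2$ is real and has the sign of
$\sigma_3$. But the residue of $\xi^2$ has opposite signs for the two
problems.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

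Suppose that there is a counterexample for every $K$. Taking an ultraproduct,
we obtain a $D_0$-stretched matrix $x$ over a real closed field $\KK$, with
$\rho(r,3)\ge M^K$ for every integer $K$. Its triple of flags is not
defective, because this is a first-order property of $x$. Let $\calO$ consist
of the elements of $\KK$ that are bounded in absolute value by some power
$M^j$, $j=1,2,\dots$.

Rescale the rows and columns so that the first row and the fourth column of
$x$ consist of ones. Then $x_{r,i}$ is a positive unit for $i\ge4$, and
$x_{r+1,i}/x_{r,i}\in\mm$ for $i\le3$. Let $\Delta_{abc}$ be the minor of $x$
on rows $a,b,c$ and columns $1,2,3$. By Lemma~\ref{lem:diagonal}, all minors
of $x$ are positive, and for distinct increasing triples $I$ and $J$,
\begin{equation}\label{eq:steep}
   \Delta_J/\Delta_I\in\mm\qquad\text{whenever $J\ge I$ entrywise.}
\end{equation}
Let $G^1$ be the flag spanned by the columns of $x$. Put
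$G^2_i=\spn{\varepsilon_{14-i},\dots,\varepsilon_{13}}$ and
$G^3_i=\spn{\varepsilon_1,\dots,\varepsilon_i}$.

\emph{Passing to dimension nine.} Define
\[
   H=G^3_8+G^2_3,\qquad W=G^3_5\cap G^1_{10},\qquad V=H/W .
\]
The subspace $H$ is balanced, as it is a coordinate subspace transverse to
$G^1$. Since no minor of $x$ vanishes, $W$ has dimension $2$, and it meets each
of $G^1_8$, $G^2_{11}$ and $G^3_3$ in zero. Its positions relative to the three
flags induced on $H$ are therefore $\{7,8\}$, $\{10,11\}$ and $\{4,5\}$. As
$6+0+12=2\cdot9$, it is balanced in $H$. Let $\bF$ be the triple induced on
$V$. By Lemma~\ref{lem:split} and Proposition~\ref{prop:nine}, we will have a
contradiction once we verify the hypotheses for $\bF$.

Put $Y=\KK^{13}/G^1_3$ and $E_j=G^1_{j+3}/G^1_3$. Let $y_i\in Y$ be the image
of $(-1)^i\varepsilon_i$. Put $A=\spn{y_1,\dots,y_5}$ and
$\Lambda=\bigoplus_{i\ge4}\calO y_i$. For $I\subset\{4,\dots,13\}$ of size
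$10-j$, consider the determinant of $(y_i)_{i\in I}$ in $Y/E_j$. Up to a
factor depending only on $j$, it is the minor of $x$ on the first $j+3$
columns and the rows outside $I$. This minor is $x_{1,1}x_{2,2}x_{3,3}$ times
a positive unit. So there are volume forms $[\,\cdots]_j$ on $Y/E_j$ such that
\begin{equation}\label{eq:units}
   [\,(y_i)_{i\in I}\,]_j\ \text{ is a positive unit, for all such } I .
\end{equation}

\emph{Relations in $Y$.} For any $a$ and $b$ we have
$\sum_i(-1)^i\Delta_{abi}\,y_i=0$. We combine these relations with
\eqref{eq:steep}. The pairs $(a,b)=(2,3)$ and $(3,4)$ show that
\[
  \spn{y_1}=\spn f,\quad \spn{y_1,y_2}=\spn{f,f'},\qquad\text{with}\quad
  f\in y_4+\mm\Lambda,\quad f'\in y_5+\mm\Lambda .
\]
Put $b'_1=y_6-(\Delta_{789}/\Delta_{689})y_7$, $b'_2=y_7$ and $b'_3=y_8$. The
pairs $(8,9)$, $(6,8)$ and $(6,7)$ show that
\[
  b'_j-\sigma_j\tilde\iota_j\in A,\qquad\text{with}\quad
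  \tilde\iota_1\in y_{10}+\mm\Lambda,\quad
  \tilde\iota_2,\tilde\iota_3\in y_9+\mm\Lambda,
\]
where
\[
  \sigma_1=\pm\frac{\Delta_{8,9,10}}{\Delta_{689}},\qquad
  \sigma_2=\pm\frac{\Delta_{689}}{\Delta_{678}},\qquad
  \sigma_3=\pm\frac{\Delta_{679}}{\Delta_{678}} .
\]
By \eqref{eq:steep}, $\sigma_3$ and $\sigma_2/\sigma_3$ lie in $\mm$. So does
$\sigma_1/\sigma_2$, by the Pl\"ucker relation
\[
  \Delta_{678}\Delta_{8,9,10}
  =\pm\Delta_{689}\Delta_{7,8,10}\pm\Delta_{6,8,10}\Delta_{789}.
\]
It also follows that $A$ has a basis $\alpha_4,\dots,\alpha_8$ with
$\alpha_i\in y_i+\mm\Lambda$. By \eqref{eq:units},
\[
   \{v,v',v''\}=[\alpha_4,\dots,\alpha_8,v,v',v'']_2
\]
is a volume form on $Y/(E_2+A)$. It is integral on $\Lambda$, and it is a unit
on any three of $y_9,\dots,y_{13}$.

\emph{The hypotheses.} The step $F^1_3$ is the image of $G^1_5\cap H$. So
$V/F^1_3$ is the quotient of $Y$ by $E_2$ and the image of $W$. In this
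quotient, the steps $F^1_4$, $F^1_6$, $F^1_7$ and $F^1_8$ are the images of
$E_3$, $E_7$, $E_8$ and $E_9$. The step $F^3_3$ maps onto the image of $A$.
The flag $F^3$ begins with $\varepsilon_1,\varepsilon_2$, and after $F^3_3$ it
continues with $\varepsilon_6,\varepsilon_7,\varepsilon_8,\varepsilon_{11}$.
The flag $F^2$ begins with
$\varepsilon_{13},\varepsilon_{12},\varepsilon_{11},\varepsilon_8,
\varepsilon_7,\varepsilon_6$. In particular $V'\cap F^3_3=0$.

Put $(\ell_1,\ell_2,\ell_3)=(y_{11},y_{12},y_{13})$. These vectors form a
basis of $Y/(E_2+A)$, so $V/F^1_3=B\oplus Z$, where $B$ is the image of $A$.
By the definition of $W$, the space $B$ maps isomorphically to $Y/E_7$. This
defines the projection $q$. Determinants in $Z$ and in $B$ are computed by
$\{\,\cdots\}$ and by $[\,\cdots]_7$ respectively.

Let $\iota_j$ be the $Z$-component of $\tilde\iota_j$, and let $b_j$ be the
$B$-component of $b'_j$. Then $\iota_j$ is integral, and $b_j$ is congruent to
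$qy_{5+j}$ modulo $\mm\,q\Lambda$. So $b_1,b_2,b_3$ is a basis of the lattice
$q\Lambda$, and $q$ is integral. It follows that $V'$ maps isomorphically to
$V/F^1_3$, and that (H1) holds. The three quantities in (H2) are units because
\[
  \{y_9,y_{11},y_{13}\},\qquad\{y_9,y_{10},y_{11}\},\qquad
  \{y_9,y_{10},y_{13}\}
\]
are units.

Choose $o\in E_3$ with $[o,\,\cdots]_2=[\,\cdots]_3$. By \eqref{eq:units}, all
three coordinates of $o_Z$ are units. Also $o_B=-qo_Z$. This gives (H3).

Choose $e$ in the image of $E_8$ with $[e,\,\cdots]_7=[\,\cdots]_8$. The
vectors listed in (H4) are congruent to
\[
   e,\ qy_4,\ qy_5,\ qy_6,\ qy_7,\ qy_8,\ qy_{13},
\]
so (H4) follows from \eqref{eq:units} for $j=7,8$. Finally, (H5) holds with
$\psi=[\,\cdot\,]_9$. This proves Lemma~\ref{lem:key}. \qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The size of the families}

There are at most $(n!)^3$ Schubert problems in dimension $n$. If each of them
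is fully real, then interpolation gives a family with one parameter and degree
at most $(n!)^3$, which contains a fully real instance of every problem. For
this family, $d\log(n\delta)$ is of order $n\log n$. Hence either the range
$d\log(n\delta)\le cn$ in Theorem~\ref{thm:main} is optimal up to a factor of
order $\log n$, or some Schubert problem on a flag manifold is not fully real.

\subsection{Open questions}

Which of these alternatives holds? Our construction cannot decide this. The
problems in Theorem~\ref{thm:main} are products over blocks, and when all
flags are allowed, the blocks can be adjusted independently. A negative answer
would need one problem that detects the configuration of Lemma~\ref{lem:key}
wherever it occurs.

Triples of flags secant to a rational normal curve depend on about $3n$
parameters, which is just outside the range of Theorem~\ref{thm:main}. Is
there a Schubert problem that has non-real solutions for all of them?

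Finally, the constant $c$ comes from Ramsey's theorem and is extremely small.
It would be interesting to know the least $n$ for which no single triple of
real flags serves for every Schubert problem. By Vakil's results it is at
least $6$.

\end{document}
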